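\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\supn}[1]{\lVert #1\rVert_{L^\infty}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Large time WKB approximation]{A short proof of the large time WKB approximation for the Schr\"odinger-Poisson system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Masaki justified the WKB expansion for the focusing Schr\"odinger-Poisson system in dimension $n\ge3$, up to times of order $\log(1/\eps)$, for data whose classical flow has no caustic. We give a short proof based on one estimate for linear transport equations. It needs neither a nonlinear system for an amplitude and a phase nor time-uniform Sobolev bounds on the classical flow. It also extends the expansion to times of order $\eps^{-c}$, $c>0$.
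\end{abstract}
\maketitle

\section{Introduction}
We study the limit $\eps\to0$ of the solutions to
\begin{equation}\label{eq:SP}
 i\eps\partial_tu^\eps+\frac{\eps^2}2\Delta u^\eps=\lambda(K|u^\eps|^2)u^\eps,
 \qquad u^\eps(0)=A_0^\eps e^{i\Phi_0/\eps},
\end{equation}
on $\R_+\times\R^n$, where $n\ge3$, $\lambda\in\R$, and $K=(-\Delta)^{-1}$ is the Newtonian potential. In an expansion $u^\eps\sim e^{i\phi_0/\eps}(\beta_0+\eps\beta_1+\cdots)$, the phase $\phi_0$, the velocity $v=\nabla\phi_0$ and the density $\rho=|\beta_0|^2$ have to solve
\begin{equation}\label{eq:lim}
\left\{
\begin{aligned}
 &\partial_t\rho+\dv(\rho v)=0,&&\rho(0)=|A_0|^2,\\
 &\partial_t\phi_0+\tfrac12|v|^2+\lambda K\rho=0,&&\phi_0(0)=\Phi_0,
\end{aligned}
\right.
\end{equation}
where $A_0=\lim A_0^\eps$.

The usual justification follows Grenier \cite{Gr}. One writes $u^\eps=a^\eps e^{i\phi^\eps/\eps}$, solves a quasilinear system for $(a^\eps,\nabla\phi^\eps)$, and expands both unknowns. For \eqref{eq:SP} on a short time interval this is done in \cite{AC1,CM}, where the Poisson term is treated as semilinear. For large times one needs a global smooth solution of \eqref{eq:lim}. Liu and Tadmor \cite{LT} used the subcritical solutions of \cite{ELT}. Masaki \cite{Ma} found explicit global solutions for $n\ge3$, $\lambda<0$, and proved the expansion around them for $t\lesssim\log(1/\eps)$. He bounds their Sobolev norms uniformly in time, extends the Cauchy theory of Grenier's system to slowly decaying phases, and solves a Riccati inequality at each order. Our purpose is to prove his theorem without these three steps.

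\subsection{Main result}
The hypotheses are those of \cite[Assumption 1.1]{Ma}.

\begin{assumption}\label{as}
Let $n\ge3$, $\lambda<0$, let $N\ge1$ be an integer, and let $s>n/2+2N+1$. Put $m=\lceil s\rceil+3$.
\begin{enumerate}
\item $A_0^\eps=\sum_{j=0}^N\eps^jA_j+O(\eps^{N+1})$ in $H^{s+1}$, with all $A_j\in H^{s+1}$.
\item $A_0=A_0(r)$ is radial, and it is $C^m$ and nonzero for $r>0$. For some $\kappa\ge m-n/2$ and $\delta\in(0,1/4]$, we have $A_0^{(j)}(r)=O(r^{\kappa-j})$ as $r\to0$ for $0\le j\le m$, and
\[
 \lim_{r\to0}r^{-\kappa}A_0(r),\qquad\lim_{r\to\infty}r^{n/2+m+\delta}A_0^{(m)}(r)
\]
exist and are nonzero.
\item $\Phi_0$ is radial, and
\[
 \Phi_0'(r)=\Big(\frac{2|\lambda|\mu(r)}{(n-2)r^{n-2}}\Big)^{1/2},\qquad
 \mu(r):=\int_0^r|A_0(R)|^2R^{n-1}dR.
\]
\end{enumerate}
\end{assumption}

We speak of the \emph{borderline case} if $s$ is an integer and $\kappa=s+3-n/2$. We shall see that $A_0\in H^{s+3}$ in all other cases.

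\begin{theorem}\label{thm:main}
Under Assumption \ref{as}, there are $\phi_0\in C([0,\infty);C^{2N+6})$, profiles $\beta_0,\dots,\beta_{N-1}$, and constants $C_0,\gamma>0$ with the following property. If $T>0$ and
\begin{equation}\label{eq:range}
 0<\eps\le C_0^{-1}(1+T)^{-\gamma},
\end{equation}
then \eqref{eq:SP} has a solution $u^\eps\in C([0,T];H^{s+1})$, and
\begin{equation}\label{eq:WKB}
 \sup_{0\le t\le T}\Big\|u^\eps e^{-i\phi_0/\eps}-\sum_{j=0}^{N-1}\eps^j\beta_j\Big\|_{H^{s-2N+1}}
 \le C_0(1+T)^\gamma\eps^N.
\end{equation}
Moreover $\beta_j\in C([0,\infty);H^{s-2j+3})$, except for borderline data with $A_0\notin H^{s+3}$. For those, $\beta_j\in C([0,\infty);H^{\sigma-2j})$ for every $\sigma<s+3$.
\end{theorem}

Given any $C_2>0$, there is $C_1>0$ such that $\eps\le C_1e^{-C_2T}$ implies \eqref{eq:range}. We therefore recover \cite[Theorem 1.2]{Ma}, and one may take $C_2=1$ for all $N$.

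\begin{remark}
The exception is not mentioned in \cite{Ma}, but it cannot be avoided, because \eqref{eq:WKB} forces $\beta_0(0)=A_0$. For example, if $n=3$, $s$ is an integer and $A_0=r^{s+3/2}$ near $0$, then $A_0\notin H^{s+3}$. Neither the existence of $u^\eps$ nor \eqref{eq:WKB} is affected.
\end{remark}

We deduce Theorem \ref{thm:main} from two results, which need some notation. Put $\tau=1+t$. The letter $C$ denotes constants independent of $t$ and of small $\eps$, and $P$ denotes functions of the form $C\tau^C$. Both may change at each occurrence. With $\Lambda=(1-\Delta)^{1/2}$, set
\[
 \langle f,g\rangle_l=\Re\int\Lambda^lf\cdot\overline{\Lambda^lg}\,dx,\qquad
 \norm f_l=\norm f_{H^l},\qquad
 |w|_l=\supn w+\norm{\nabla^2w}_{l-2}.
\]

\begin{theorem}\label{thm:global}
Under Assumption \ref{as}, \eqref{eq:lim} has a global classical solution with $\phi_0\in C([0,\infty);C^{2N+6})$ and
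\begin{gather}
 \norm\rho_{L^1}\le C,\qquad\supn\rho\le C\tau^{-2},\qquad\supn{\nabla v}\le C\tau^{-1},\label{eq:decay}\\
 A_0\in H^\sigma,\qquad|v|_\sigma+|\nabla v|_\sigma+|\rho|_\sigma\le P.\label{eq:reg}
\end{gather}
Here $\sigma\in(s+2,s+3]$ is arbitrary, except that $\sigma<s+3$ in the borderline case.
\end{theorem}

\begin{theorem}\label{thm:WKB}
Let $n\ge3$, $\lambda\in\R$, $N\ge1$, $s>n/2+2N+1$, and let $A_0^\eps$ satisfy Assumption \ref{as}\,(1). Suppose that a global classical solution of \eqref{eq:lim} satisfies \eqref{eq:decay} and \eqref{eq:reg} for some $\sigma\in(s+2,s+3]$. Then there are $\beta_j\in C([0,\infty);H^{\sigma-2j})$ and $C_0,\gamma>0$ such that, under \eqref{eq:range}, a solution $u^\eps\in C([0,T];H^{s+1})$ of \eqref{eq:SP} exists and satisfies \eqref{eq:WKB}.
\end{theorem}

To prove Theorem \ref{thm:WKB}, we start from $b=u^\eps e^{-i\phi_0/\eps}$ and $q=(|b|^2-\rho)/\eps$. These unknowns and their equations are taken from Alazard and Carles \cite[Section 3]{AC2}, who use them for the cubic equation on a short time interval. We add the balance law for the current $J=\Im(\bar b\nabla b)$. Up to terms of order $\eps$, the system is then \emph{triangular}: $(q,J)$ solves a linear system which does not involve $b$, and $b$ solves a linear equation with the real potential $\lambda Kq$. In the energy estimates the top order terms have coefficients $O(1/t)$, a feature of expanding flows that Grassin \cite{Gra} exploited for the Euler equations. The other terms are absorbed by interpolation. This is why the crude bound \eqref{eq:reg} suffices.

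Sections \ref{sec:pre1} and \ref{sec:global} contain the proof of Theorem \ref{thm:global}, and Sections \ref{sec:pre2} and \ref{sec:WKB} that of Theorem \ref{thm:WKB}. With $\sigma=s+3$ they give Theorem \ref{thm:main} outside the borderline case, which is settled in Appendix \ref{sec:border}.

\section{Preliminaries for the proof of Theorem \ref{thm:global}}\label{sec:pre1}
\subsection{The initial data}
For $R>0$ put $\theta=R\partial_R$, $\omega(R)=\min(R^\kappa,R^{-n/2})$, and
\[
 F=\frac{n\Phi_0'(R)}{2R}>0,\qquad G=F+\frac2n\theta F,\qquad c_0=\frac{2(n-2)}{n|\lambda|}.
\]
By the definition of $\Phi_0$, and then by differentiation,
\begin{equation}\label{eq:FG}
 c_0R^nF^2=n\mu,\qquad c_0FG=|A_0|^2.
\end{equation}
In particular $G\ge0$.

\begin{lemma}\label{lem:data}
We have $|\theta^jA_0|+|\theta^jF|+|\theta^jG|\le C\omega$ for $0\le j\le m$.
\end{lemma}
\begin{proof}
For $A_0$ and $R\le1$ this is assumed. Integrating $A_0^{(m)}$ from infinity $m$ times, we write $A_0$ on $R\ge1$ as a polynomial plus a function whose $j$-th derivative is $O(R^{-n/2-j-\delta})$ for $j\le m$. The polynomial vanishes because $A_0\in L^2(\R^n)$. This proves the bound for $A_0$.

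The function $\mu$ is nondecreasing, bounded, and asymptotic at $0$ to a positive multiple of $R^{2\kappa+n}$. Hence it is comparable to $R^n\omega^2$. Since $\theta\mu=R^n|A_0|^2$, we get $|\theta^j\mu|\le C\mu$ for $j\le m+1$. By \eqref{eq:FG} and the chain rule, $|\theta^jF|\le CF\le C\omega$ for $j\le m+1$.
\end{proof}

\subsection{The explicit flow}
We recall the solution of \cite{Ma} and verify it. Set $X(t,R)=R(1+tF)^{2/n}$. Then
\begin{equation}\label{eq:X}
 R\le X\le PR,\qquad\frac{\theta X}X=\frac{1+tG}{1+tF}>0,
\end{equation}
so $X(t,\cdot)$ is a diffeomorphism of $(0,\infty)$. At a point $x$ with $r=|x|=X(t,R)$, define
\[
 v=\partial_tX\,\frac xr,\qquad
 \rho=\frac{|A_0(R)|^2R^{n-1}}{X^{n-1}\partial_RX}=\frac{|A_0(R)|^2}{(1+tF)(1+tG)}.
\]
Then $v(0)=\nabla\Phi_0$, and $\rho$ is the image of the density $|A_0|^2$ under the flow of $v$. Thus $\rho$ solves the continuity equation for $x\ne0$, its mass is constant, and $\partial_rK\rho=-\mu(R)/X^{n-1}$. By \eqref{eq:FG},
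\[
 X^{n-1}\partial_t^2X=-\frac{2(n-2)}{n^2}R^nF^2=\lambda\mu(R).
\]
This says that, for $x\neq0$,
\begin{equation}\label{eq:Euler}
 \partial_tv+v\cdot\nabla v+\lambda\nabla K\rho=0.
\end{equation}

\section{Proof of Theorem \ref{thm:global}}\label{sec:global}
Regard $f=F/(1+tF)$ and $g=G/(1+tG)$ as functions of $(t,r)$. By \eqref{eq:X} we have $r\partial_r=\frac{1+tF}{1+tG}\theta$, so $r\partial_rf=\frac n2(g-f)$ and
\[
 \rho=c_0fg,\qquad v=\frac2nfx,\qquad\nabla v=\frac2nf\,\mathrm{Id}+(g-f)\frac{x\otimes x}{r^2}.
\]
As $F$ and $G$ are bounded and nonnegative, $0\le f,g\le C/\tau$. This proves \eqref{eq:decay}. Also $|v|=\partial_tX\le\frac2nRF\le C$.

For higher derivatives we use only the rough bounds $1\le1+tF,\ 1+tG\le C\tau$, as in \cite[Remark 3.3]{Ma}. With Lemma \ref{lem:data} and \eqref{eq:X} they give
\[
 |(r\partial_r)^jf|+|(r\partial_r)^jg|\le P\omega(R)\le P\omega(r),\qquad j\le m.
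\]
Hence each of the functions $\psi=A_0,\ \rho,\ \nabla v$ satisfies
\begin{equation}\label{eq:point}
 |\partial_x^\alpha\psi|\le P\,\omega(r)\,r^{-|\alpha|},\qquad|\alpha|\le m,\quad x\ne0.
\end{equation}
Let $\chi\in C_0^\infty(\R^n)$ equal $1$ near $0$. By \eqref{eq:point}, the derivatives of $(1-\chi)\psi$ of orders $1,\dots,m$ have $L^2$ norm at most $P$. Moreover $\norm{\chi\psi}_{W^{m,p}}\le P$ for $1<p<2$, and also for $p=2$ if $\kappa>m-n/2$. Since $W^{m,p}\subset H^{m-n(1/p-1/2)}$, we obtain $\norm{\nabla\psi}_{\sigma-1}\le P$ for the stated values of $\sigma$. This proves \eqref{eq:reg}.

Since $m,\kappa>2N+4$, \eqref{eq:point} also shows that the spatial derivatives of $\rho$ and $\nabla v$ up to order $2N+4$ extend by zero to $x=0$, continuously in $(t,x)$. The continuity equation and \eqref{eq:Euler} therefore hold everywhere. Define
\[
 \phi_0(t)=\Phi_0-\int_0^t\big(\tfrac12|v|^2+\lambda K\rho\big)\,dt'.
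\]
As $\nabla v$ is symmetric, \eqref{eq:Euler} gives $\nabla\phi_0=v$. So \eqref{eq:lim} holds and $\phi_0\in C([0,\infty);C^{2N+6})$.\qed

\section{Preliminaries for the proof of Theorem \ref{thm:WKB}}\label{sec:pre2}
\subsection{Standard inequalities}
Let $W=-\lambda K\dv$, understood as the Fourier multiplier $\widehat{WZ}=-i\lambda|\xi|^{-2}\xi\cdot\widehat Z$ on vector fields. Then $\lambda K=W\nabla K$.

\begin{lemma}
For $l>n/2+1$ we have $\supn{\nabla w}\le C|w|_l$ and
\begin{gather}
 \norm{wf}_l\le C\big(\supn w\norm f_l+|w|_l\supn f\big),\label{eq:prod}\\
 \norm{[\Lambda^l,w]f}_0\le C\big(\supn{\nabla w}\norm f_{l-1}+|w|_l\supn f\big),\label{eq:comm}\\
 \norm{\bar f\nabla f}_{l-1}\le C\supn f\norm f_l,\label{eq:moser}\\
 \norm{\nabla Kq}_{l+1}\le C(\norm q_{L^1}+\norm q_l),\qquad
 |WZ|_{l+1}+\norm{\nabla WZ}_l\le C\norm Z_l.\label{eq:pot}
\end{gather}
\end{lemma}
\begin{proof}
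With $\norm w_l$ in place of $|w|_l$, \eqref{eq:prod} and \eqref{eq:comm} are the Kato--Ponce inequalities \cite{KP}. Split $w=w^\flat+w^\sharp$ into low and high frequencies by a smooth real radial cutoff. These inequalities apply to $w^\sharp$, since $\norm{w^\sharp}_l\le C|w|_l$. For every $\alpha$ we have $\supn{\partial^\alpha w^\flat}\le C_\alpha\supn w$ and $\supn{\partial^\alpha\nabla w^\flat}\le C_\alpha\supn{\nabla w}$. Hence $w^\flat$ acts on $H^l$ with norm at most $C\supn w$, and the pseudodifferential operator $[\Lambda^l,w^\flat]$ maps $H^{l-1}$ to $L^2$ with norm at most $C\supn{\nabla w}$. The same splitting bounds $\supn{\nabla w}$.

For \eqref{eq:moser}, use Littlewood--Paley blocks $\Delta_j$ and $S_j=\sum_{j'<j}\Delta_{j'}$ to write
\[
 \bar f\nabla f=\sum_j\big(S_{j+1}\bar f\,\nabla\Delta_jf+\Delta_j\bar f\,\nabla S_jf\big).
\]
The $j$-th term has spectrum in $|\xi|\le C2^j$ and $L^2$ norm at most $C2^j\supn f\norm{\Delta_jf}_0$. This suffices because $l-1>0$. Finally, \eqref{eq:pot} follows on the Fourier side, since $|\xi|^{-1}\in L^2_{\rm loc}$ for $n\ge3$.
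\end{proof}

Interpolation and Young's inequality give, for $0\le l'<l$ and with a larger $P$ on the right,
\begin{equation}\label{eq:absorb}
 P\norm f_{l'}\norm f_l\le\tau^{-1}\norm f_l^2+P\norm f_0^2.
\end{equation}

\subsection{A linear transport estimate}
Assume the hypotheses of Theorem \ref{thm:WKB}, and put $D=\partial_t+v\cdot\nabla$ and $h=\dv v$. Fix $l\in(n/2+1,\sigma]$. Call an operator $M(t)$ on scalar or vector functions \emph{admissible} if it is a finite sum of operators of the following two types, with continuous coefficients:
\begin{itemize}
\item $f\mapsto cBf$, where $B$ is a fixed Fourier multiplier with bounded symbol and the matrix $c(t,x)$ satisfies $\supn c\le C/\tau$ and $|c|_l\le P$;
\item $f\mapsto iwf$, where $w(t,x)$ is a real scalar and $|w|_l\le P$.
\end{itemize}

\begin{lemma}\label{lem:lin}
Let $M$ be admissible, $g\in L^\infty(0,T;H^l)$ and $\nu\in\R$. Every solution $f\in C([0,T];H^l)$ of $Df+Mf=i\nu\Delta f+g$ satisfies
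\begin{equation}\label{eq:energy}
 \frac d{dt}\norm f_l^2\le\frac C\tau\norm f_l^2+P\norm f_0^2+2\langle g,f\rangle_l.
\end{equation}
If $\nu=0$, there is exactly one such solution for each $f(0)\in H^l$, and
\begin{equation}\label{eq:lin}
 \norm{f(t)}_l\le P\big(\norm{f(0)}_l+\norm g_{L^\infty(0,t;H^l)}\big).
\end{equation}
Here $C$ and $P$ do not depend on $\nu$ or $T$.
\end{lemma}
\begin{proof}
If $\psi$ is weakly continuous in $L^2$ and $D\psi-i\nu\Delta\psi=\zeta\in L^\infty(0,T;L^2)$, then $\norm\psi_0^2$ is Lipschitz and
\begin{equation}\label{eq:id}
 \frac d{dt}\norm\psi_0^2=\langle h\psi+2\zeta,\psi\rangle_0.
\end{equation}
This is an integration by parts, justified by Friedrichs' mollifier lemma since $v$ is Lipschitz. Apply it to $\psi=\Lambda^lf$. A term $iw$ contributes only through its commutator with $\Lambda^l$. So, for $\max(n/2+1,l-1)<l'<l$, \eqref{eq:prod} and \eqref{eq:comm} give
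\[
 \norm{[\Lambda^l,v]\cdot\nabla f}_0\norm f_l+|\langle Mf,f\rangle_l|
 \le\frac C\tau\norm f_l^2+P\norm f_{l'}\norm f_l,
\]
and \eqref{eq:absorb} yields \eqref{eq:energy}. With $\psi=f$ we get $\frac d{dt}\norm f_0^2\le C\tau^{-1}\norm f_0^2+\tau\norm g_0^2$. Gronwall's lemma, applied first to this inequality and then to \eqref{eq:energy}, gives \eqref{eq:lin} and uniqueness.

For existence, replace $v\cdot\nabla$ by $e^{\eta\Delta}(v\cdot\nabla)e^{\eta\Delta}$. This gives a linear ODE in $H^l$ which obeys the same estimates uniformly in $\eta>0$. A weak limit as $\eta\to0$ is a weakly continuous solution. Its $H^l$ norm is continuous by \eqref{eq:id}, so it is strongly continuous.
\end{proof}

\section{Proof of Theorem \ref{thm:WKB}}\label{sec:WKB}
Put $k=s+1$. Then $k>n/2+2N+2$ and $k+1<\sigma\le k+2$.

\subsection{Part 1: a triangular system}
Fix $\eps$. The functions $e^{\pm i\phi_0/\eps}$ act on $H^\sigma$ by multiplication, locally uniformly in $t$. Indeed, in the splitting used above, all derivatives of $\phi_0^\flat$ of positive order are bounded, and $\phi_0^\sharp$ lies in the algebra $H^\sigma$. Since $\supn{\partial_t\phi_0}\le P$, these operators are continuous in $t$ on $L^2$, and hence on $H^k$ by interpolation. In particular $u^\eps(0)\in H^k$.

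By \eqref{eq:prod} and \eqref{eq:pot}, the map $u\mapsto(K|u|^2)u$ is Lipschitz on bounded sets of $H^k$. Picard iteration gives a maximal solution $u^\eps\in C([0,T^\eps);H^k)$ of \eqref{eq:SP}. The function $b=u^\eps e^{-i\phi_0/\eps}$ lies in the same space, and $\norm b_k$ is unbounded if $T^\eps<\infty$. Set
\[
 q=\frac{|b|^2-\rho}\eps,\qquad w=\lambda Kq,\qquad J=\Im(\bar b\nabla b),\qquad\cT=D+\frac h2.
\]
From \eqref{eq:SP} and \eqref{eq:lim} we get
\begin{equation}\label{eq:b}
 \cT b+iwb=\frac{i\eps}2\Delta b.
\end{equation}
Using \eqref{eq:b} and $D\nabla=\nabla D-(\nabla v)\nabla$, we compute
\begin{gather}
 \partial_tq+\dv(qv+J)=0,\label{eq:q}\\
 DJ+(h+\nabla v)J+|b|^2\nabla w=\frac\eps2\Re(\bar b\nabla\Delta b-\Delta\bar b\,\nabla b).\label{eq:J}
\end{gather}

To handle low frequencies, we write $q$ as a divergence. By Lemma \ref{lem:lin}, there is a real vector field $Z\in C([0,T^\eps);H^{k-1})$ with
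\begin{equation}\label{eq:Z}
 DZ+(h-\nabla v)Z=J,\qquad Z(0)=\nabla Kq(0).
\end{equation}
We have the identity $\dv(v\cdot\nabla Z+hZ-(\nabla v)Z)=\dv(v\dv Z)$. So $-\dv Z$ solves the transport equation \eqref{eq:q} with the same data as $q$. Therefore $q=-\dv Z$ and $w=WZ$.

Put $Y=(Z,\tau J)$ and $U=(b,Z)$. As $|b|^2=\rho-\eps\dv Z$, equations \eqref{eq:Z} and \eqref{eq:J} read
\begin{equation}\label{eq:Y}
 \cL Y=\eps Q(U,U),
\end{equation}
where
\begin{align*}
 \cL(Z,I)&=\Big(DZ+(h-\nabla v)Z-\frac I\tau,\ \ DI+(h+\nabla v)I-\frac I\tau+\tau\rho\nabla WZ\Big),\\
 Q(U,U')&=\Big(0,\ \ \frac\tau2\Re(\bar b\nabla\Delta b'-\Delta\bar b\,\nabla b')+\tau(\dv Z)\nabla WZ'\Big).
\end{align*}
The operator $\cL$ does not depend on $\eps$, and $\cL-D$ is admissible by \eqref{eq:decay} and \eqref{eq:reg}. With $\norm U_{(l)}^2=\norm b_l^2+\norm Z_{l-1}^2$, the real bilinear map $Q$ satisfies
\begin{equation}\label{eq:Q}
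 \norm{Q(U,U')}_{l-3}\le C\tau\norm U_{(l)}\norm{U'}_{(l)},\qquad l>n/2+3.
\end{equation}
Finally, $q(0)$ has an expansion in $L^1\cap H^k$ with remainder $O(\eps^N)$. So by \eqref{eq:pot}
\begin{equation}\label{eq:Y0}
 Y(0)=\sum_{j<N}\eps^jY_j^{\rm in}+O(\eps^N)\quad\text{in }H^{k-1},
\end{equation}
and $Y_0^{\rm in}=\big(2\nabla K\Re(\bar A_0A_1),\,\Im(\bar A_0\nabla A_0)\big)$ belongs to $H^{\sigma-1}$.

\subsection{Part 2: the uniform bound}
\begin{proposition}\label{prop:bound}
If $C_0$ and $\gamma$ are large enough, then \eqref{eq:range} implies that $T^\eps>T$ and $\norm U_{(k)}\le P$ on $[0,T]$.
\end{proposition}
\begin{proof}
Let $y=1+\norm U_{(k)}^2$, so that $y(0)\le C$. Suppose that
\begin{equation}\label{eq:boot}
 \eps\tau^2y\le1
\end{equation}
on an interval $[0,T']$ with $T'<T^\eps$. By \eqref{eq:Q}, the right side of \eqref{eq:Y} is then bounded by $C$ in $H^{k-3}$. Since $k-3>n/2+1$, \eqref{eq:lin} gives $\norm Y_{k-3}\le P$. Hence
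\[
 \norm Z_0+\supn{\nabla w}\le P.
\]
Conservation of mass gives $\norm b_0\le C$, and \eqref{eq:boot} gives
\[
 \supn b^2\le\supn\rho+\eps\supn{\dv Z}\le C\tau^{-2}.
\]

Now apply \eqref{eq:energy} to \eqref{eq:b} with $l=k$, $g=-iwb$, and to \eqref{eq:Z} with $l=k-1$, $g=J$. By \eqref{eq:comm}--\eqref{eq:pot} and \eqref{eq:absorb},
\begin{align*}
 |\langle iwb,b\rangle_k|+|\langle J,Z\rangle_{k-1}|
 &\le C\big(\supn{\nabla w}\norm b_{k-1}+\supn b\norm Z_{k-1}\big)\norm b_k\\
 &\le C\tau^{-1}y+P.
\end{align*}
Thus $y'\le C\tau^{-1}y+P$. It follows that $y\le P_*$ on $[0,T']$, for a function $P_*=C\tau^C$ independent of $\eps$ and $T'$.

Choose $C_0$ and $\gamma$ so that \eqref{eq:range} implies $\eps y(0)\le1/2$ and $\eps(1+T)^2P_*(T)\le1/2$. For $T'\le T$, \eqref{eq:boot} then improves to $\eps\tau^2y\le1/2$. By continuity, $y\le P_*$ on $[0,T]\cap[0,T^\eps)$, and so $T^\eps>T$.
\end{proof}

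\subsection{Part 3: the expansion}
For $j=0,\dots,N-1$, define first $Y_j=(Z_j,I_j)$ and then $\beta_j$ by the linear equations
\begin{align}
 \cL Y_j&=\sum_{p+p'=j-1}Q(U_p,U_{p'}),&Y_j(0)&=Y_j^{\rm in},\label{eq:Yj}\\
 (\cT+iw_0)\beta_j&=\frac i2\Delta\beta_{j-1}-i\sum_{p=1}^jw_p\beta_{j-p},&\beta_j(0)&=A_j.\label{eq:bj}
\end{align}
Here $U_p=(\beta_p,Z_p)$ and $w_p=WZ_p$, and both right sides vanish for $j=0$. The data lie in $H^{\sigma-2j-1}$ and $H^{\sigma-2j}$, respectively. By induction, Lemma \ref{lem:lin} together with \eqref{eq:prod}, \eqref{eq:pot} and \eqref{eq:Q} gives global solutions, continuous in these spaces, with
\begin{equation}\label{eq:profiles}
 \norm{Y_j}_{\sigma-2j-1}+|w_j|_{\sigma-2j}+\norm{\beta_j}_{\sigma-2j}\le P.
\end{equation}
Note that $w_0$ is real and is bounded before $\beta_0$ is constructed, so $h/2+iw_0$ is admissible.

Write $b^{(j)}=\sum_{p<j}\eps^p\beta_p$, and define $U^{(j)}$, $Y^{(j)}$, $w^{(j)}$ likewise. We claim that, under \eqref{eq:range},
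\begin{equation}\label{eq:claim}
 \norm{U-U^{(j)}}_{(k-2j)}\le P\eps^j\quad\text{on }[0,T],\qquad0\le j\le N.
\end{equation}
For $j=0$ this is Proposition \ref{prop:bound}. Suppose that it holds up to some $j\le N-1$. By \eqref{eq:Y} and \eqref{eq:Yj},
\[
 \cL(Y-Y^{(j+1)})=\eps\Big(Q(U,U)-\sum_{p+p'<j}\eps^{p+p'}Q(U_p,U_{p'})\Big).
\]
By bilinearity, \eqref{eq:Q}, \eqref{eq:profiles} and \eqref{eq:claim}, the right side is at most $P\eps^{j+1}$ in $H^{k-2j-3}$. Since $k-2j-3\ge s-2N>n/2+1$, we may use \eqref{eq:lin}. With \eqref{eq:Y0} and \eqref{eq:pot} it gives
\[
 \norm{Y-Y^{(j+1)}}_{k-2j-3}+|w-w^{(j+1)}|_{k-2j-2}\le P\eps^{j+1}.
\]
Next, by \eqref{eq:b} and \eqref{eq:bj},
\begin{multline*}
 (\cT+iw_0)(b-b^{(j+1)})=\frac{i\eps}2\Delta(b-b^{(j)})-i(w-w^{(j+1)})b\\
 -i\sum_{p=1}^j\eps^pw_p\,(b-b^{(j+1-p)}).
\end{multline*}
Each term on the right is at most $P\eps^{j+1}$ in $H^{k-2j-2}$, and the initial value is $O(\eps^{j+1})$. So \eqref{eq:lin} gives $\norm{b-b^{(j+1)}}_{k-2j-2}\le P\eps^{j+1}$, which completes the induction.

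As $k-2N=s-2N+1$, the case $j=N$ of \eqref{eq:claim} yields \eqref{eq:WKB}, after enlarging $C_0$ and $\gamma$.\qed

\appendix
\section{The borderline case}\label{sec:border}
Here $m=s+3$. Theorems \ref{thm:global} and \ref{thm:WKB} apply with every $\sigma\in(m-1,m)$, and by uniqueness the profiles do not depend on $\sigma$. To finish the proof of Theorem \ref{thm:main}, we must reach $\sigma=m$ in the construction of the profiles when $A_0\in H^m$.

That construction uses Lemma \ref{lem:lin} with $l>m-1$ only for $\beta_0$. Thus $Y_0$ and $\beta_0$ are continuous in $H^{m-1}$ with norms at most $P$, and it suffices to prove the same for $\nabla\beta_0$. We have
\[
 (\cT+\nabla v+iw_0)\nabla\beta_0=-\big(\tfrac12\nabla h+i\nabla w_0\big)\beta_0,
\]
and $\norm{\beta_0\nabla w_0}_{m-1}\le P$. By Lemma \ref{lem:lin} with $l=m-1$, and uniqueness in $H^{m-2}$, we need only show $\norm{\beta_0\nabla h}_{m-1}\le P$.

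Both $\nabla\beta_0$ and $\nabla h$ are bounded by $P$ in $H^{m-2}$, and $m-2>n/2$. This controls in $L^2$ every term in Leibniz' formula except $\beta_0\nabla^mh$. Now $|\beta_0|^2=\rho$, because both sides solve the same continuity equation with the same data. By \eqref{eq:point}, $|\beta_0\nabla^mh|\le P\omega(r)^{3/2}r^{-m}$. This is square integrable, being $Pr^{(\kappa-n)/2}$ for $r\le1$. Theorem \ref{thm:main} is proved.\qed

\end{document}
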